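\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\eee}{{\rm e}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On binomial moments and tails of infinite sums of independent indicators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ count how many of a sequence of independent events with summable probabilities $r_k$ occur. Iksanov and Kotelnikova found the precise asymptotics of $\mmp\{Y\ge n\}$ and $\mmp\{Y=n\}$ in three general regimes, together with explicit formulas for $r_k=ck^{-\beta}$ and $r_k=c\exp(-k^\beta)$. We give short proofs of these results for the full range of parameters. Two observations replace the long computations behind the explicit formulas. First, both probabilities are always asymptotic to the binomial moment $\me[\binom Yn]$. Second, the logarithm of the generating function of the binomial moments is a piecewise linear function averaged over a logistic shift. We also correct a constant factor in the formula for $r_k=c\exp(-k^\beta)$, $\beta>1$.
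\end{abstract}

\section{Introduction}

\subsection{The three regimes}\label{sec:classif}

Let $A_1,A_2,\ldots$ be independent events whose probabilities $r_k:=\mmp(A_k)$ satisfy $r_1\ge r_2\ge\ldots>0$ and $\sum_{k\ge1}r_k<\infty$, and let $Y:=\sum_{k\ge1}\one_{A_k}$. Iksanov and Kotelnikova \cite{IK} described the upper tail of $Y$ in three classification theorems (Theorems 1.1--1.3 there) and one theorem with explicit formulas (Theorem 1.8 there). The latter, restated below as Theorem \ref{thm:main}, accounts for most of their proofs and is our main object. We reprove the classification as well. No result of \cite{IK} is used.

Write $\psi(s):=\log\me[\eee^{sY}]=\sum_{k\ge1}\log(r_k\eee^s+1-r_k)$. Since $\psi'$ increases continuously and strictly to $\infty$, each integer $n>\psi'(0)$ determines a unique $s_n>0$ with $\psi'(s_n)=n$. Suppressing the dependence on $n$, put
\[
w_k:=\frac{r_k\eee^{s_n}}{r_k\eee^{s_n}+1-r_k},\qquad\text{so that}\qquad \sum_{k\ge1}w_k=n,\quad \sum_{k\ge1}w_k(1-w_k)=\psi''(s_n).
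\]
The regimes are expressed through $I_n:=s_n\psi'(s_n)-\psi(s_n)$ and
\[
\mu_n:=\sum_{k=1}^n(1-w_k)=\sum_{k>n}w_k,\qquad P_n:=\sum_{k>n}r_k\eee^{s_n},\qquad Q_n:=\sum_{k=1}^nr_k^{-1}\eee^{-s_n}.
\]
Limits are taken as $n\to\infty$ unless another variable is indicated.

\begin{thm}\label{thm:large}
The following three conditions are equivalent: $\mu_n\to\infty$; $\psi''(s_n)\to\infty$; both $P_n\to\infty$ and $Q_n\to\infty$. Under these conditions,
\[
\mmp\{Y\ge n\}\sim\mmp\{Y=n\}\sim(2\pi\psi''(s_n))^{-1/2}\eee^{-I_n}.
\]
\end{thm}

\begin{thm}\label{thm:small}
The following four conditions are equivalent: $\mu_n\to0$; $\psi''(s_n)\to0$; $Q_n\to0$; $P_n\to0$. Under these conditions, $\mmp\{Y\ge n\}\sim\mmp\{Y=n\}\sim\eee^{-I_n}$.
\end{thm}

\begin{thm}\label{thm:middle}
Suppose that the sequences $(r_{n+k}\eee^{s_n})_{k\ge1}$ and $(r_{n-k}^{-1}\eee^{-s_n})_{0\le k<n}$ converge termwise to $(p_k)_{k\ge1}$ and $(q_k)_{k\ge0}$, that for large $n$ they are dominated by fixed summable sequences, and that $q_0>0$. Then
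\begin{gather*}
Q_n\to\sum_{k\ge0}q_k,\qquad P_n\to\sum_{k\ge1}p_k,\qquad \mu_n\to\sum_{k\ge0}\frac{q_k}{1+q_k}=\sum_{k\ge1}\frac{p_k}{1+p_k},\\
\psi''(s_n)\to\sum_{k\ge0}\frac{q_k}{(1+q_k)^2}+\sum_{k\ge1}\frac{p_k}{(1+p_k)^2},
\end{gather*}
and all four limits lie in $(0,\infty)$. Moreover, $\mmp\{Y\ge n\}\sim\mmp\{Y=n\}\sim c_0\eee^{-I_n}$, where
\[
c_0:=\mmp\Big\{\sum_{k\ge1}\theta_k^+=\sum_{k\ge0}\theta_k^-\Big\}\in(0,1)
\]
and the $\theta_k^+$, $\theta_k^-$ are independent indicators with means $p_k/(1+p_k)$, $q_k/(1+q_k)$.
\end{thm}

\subsection{Explicit formulas}

Let $\zeta$ be the Riemann zeta function and $B_k$ the $k$th Bernoulli polynomial. We first fix the constants that enter the statement.

For part (b), let $\beta\in(0,1)$, $\gamma:=1/\beta$, $\ell:=\lfloor(\gamma+1)/2\rfloor$ and
\[
f_j:=j!\,(1-2^{-(j+1)})\zeta(j+2),\qquad \nu_0:=1,\qquad \nu_{2i}:=2\,(2i)!\,(1-2^{1-2i})\zeta(2i),\quad i\in\mn.
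\]
By the implicit function theorem, the equation
\begin{equation}\label{eq:implicit}
\sum_{i=0}^{\ell}\binom{\gamma}{2i}\nu_{2i}\,x^i(1+\varepsilon)^{\gamma-2i}=1
\end{equation}
has a unique analytic solution $\varepsilon(x)=\sum_{i\ge1}A_{i,\beta}x^i$ near $x=0$ with $\varepsilon(0)=0$. Put $\alpha_\beta(n):=\sum_{i=1}^{\ell-1}A_{i,\beta}n^{-2i\beta}$. Comparing the coefficients of $x,\ldots,x^{\ell-1}$ in \eqref{eq:implicit} gives exactly the recursion that defines $A_{1,\beta},\ldots,A_{\ell-1,\beta}$ in \cite{IK}. For example, $A_{1,\beta}=-(\gamma-1)\pi^2/6$.

For part (c), let $c_1:=\log2+2\sum_{k\ge1}\log(1+\eee^{-k})$ and
\[
h_2(y):=\int_0^y\Big(\sum_{k\ge0}\frac1{1+\eee^{k-x}}-\sum_{k\ge1}\frac1{1+\eee^{k+x}}-x-\frac12\Big)\dd x.
\]

For part (d), let $\delta_n:=\frac1\beta n^{-(\beta-1)/2}+\frac{\log c}{\beta}n^{1-\beta}-\frac{\beta-1}{2\beta^2}n^{-\beta}$ and
\begin{multline*}
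D_n:=-\frac{n^{\beta+1}}{\beta+1}-\frac{n^{(\beta+1)/2}}{\beta}+\Big(1-\frac1\beta\Big)n\log c-\frac1{2\beta^2}\\
-\frac1{\beta+1}\sum_{k=1}^{\lfloor\beta\rfloor+1}(-1)^k\binom{\beta+1}{k}B_k(\delta_n)\Big(n^{\beta+1-k}+\Big(1-\frac{k-1}\beta\Big)\one_{\{2k\le\beta+1\}}n^{(\beta+1)/2-k}\Big).
\end{multline*}

\begin{thm}\label{thm:main}
In each of the following cases, with any $c>0$ for which $r_1\le1$, both $\mmp\{Y\ge n\}$ and $\mmp\{Y=n\}$ are asymptotically equivalent to the displayed expression.
\begin{enumerate}[(a)]
\item For $r_k=ck^{-\beta}$ with $\beta>1$:
\begin{multline*}
\exp\Big(-\beta n\log n-\beta\Big(\log\frac{\beta\sin(\pi/\beta)}{\pi c^{1/\beta}}-1\Big)n-\frac{\beta+1}2\log n\\-\frac\beta2\log(2\beta\sin(\pi/\beta))+\frac12\log\frac\beta{2\pi}\Big).
\end{multline*}

\item For $r_k=c\exp(-k^\beta)$ with $\beta\in(0,1)$:
\begin{multline*}
\Big(\frac\beta{2\pi n^{1-\beta}}\Big)^{1/2}\exp\Big(-\frac{n^{1+\beta}}{1+\beta}+\frac{\beta n^{1+\beta}}{1+\beta}\sum_{i=2}^\ell\binom{\gamma+1}i(\alpha_\beta(n))^i+n\log c-\frac{n^\beta}2\\
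+2\gamma\sum_{\substack{0\le j\le\gamma-1\\ j\ \mathrm{even}}}\binom{\gamma-1}jf_jn^{1-\beta(1+j)}\sum_{i=0}^{\ell-j/2-1}\binom{\gamma-1-j}i(\alpha_\beta(n))^i-\zeta(-\beta)\Big).
\end{multline*}

\item For $r_k=c\exp(-k)$:
\[
c_0\exp\big(-n^2/2+(\log c-1/2)n-1/8+c_1+h_2(1/2)\big),
\]
where $c_0$ is the constant of Theorem \ref{thm:middle} for $p_k=\eee^{-k+1/2}$ and $q_k=\eee^{-k-1/2}$.

\item For $r_k=c\exp(-k^\beta)$ with $\beta>1$:
\[
r_1\cdots r_n~\sim~\exp\Big(D_n-\frac12\log c-\zeta(-\beta)\Big).
\]
\end{enumerate}
\end{thm}

\begin{rem}[to Theorem \ref{thm:main}(d)]
Parts (a)--(c) coincide with those of Theorem 1.8 in \cite{IK}. Part (d) is stated there with $\exp(D_n)$, that is, without the factor $c^{-1/2}\eee^{-\zeta(-\beta)}$. This factor is necessary. For example, if $\beta=2$, then
\[
D_n=n\log c-\frac{n^3}3-\frac{n^2}2-\frac n6+\frac12\log c+o(1),
\]
so $\exp(D_n)\sim c^{1/2}r_1\cdots r_n$. For $c<1$ this is incompatible with the bound $\mmp\{Y\ge n\}\ge\mmp(A_1\cap\ldots\cap A_n)=r_1\cdots r_n$.
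\end{rem}

\section{Connection to earlier work}

The only previous proof of the explicit formulas that we know is the one in \cite{IK}. It deduces them from Theorems \ref{thm:large}--\ref{thm:middle}, which requires fine expansions of $\psi$, $\psi'$ and $s_n$ in each of the four cases. These are obtained in sixteen auxiliary lemmas, and in part (c) with the help of numerical estimates. Our proof of Theorem \ref{thm:main} uses three short lemmas (\ref{lem:binom}, \ref{lem:llt} and \ref{lem:smooth}) and does not involve $s_n$ or the classification.

Most of the ingredients are classical. The exponential change of measure is the starting point of \cite{IK}. Lemma \ref{lem:llt} is the usual local limit theorem for sums of indicators, see the survey \cite{Pitman}, and its Fourier proof is essentially the one given in \cite{IK}. As explained there, its analytic counterpart is Hayman's method \cite{Hayman}. Lemma \ref{lem:binom} combines the Bonferroni inequalities \cite[Chapter IV]{Feller} with a counting bound; we do not know a reference for it in this form. For geometric $r_k$, Peres and Vir\'ag \cite{PV} linked the binomial moments of $Y$ to a partition identity of Euler. Writing a Fermi--Dirac sum as an integral against the logistic density is the idea behind the Sommerfeld expansion \cite{Sommerfeld}. Here we apply it directly to the discrete sum, so that Stirling's formula or its analogue supplies the constant term. Finally, \eqref{eq:holes} and \eqref{eq:swap} are forms of the familiar decomposition into particles and holes. The first also appears in \cite{IK}, at the level of characteristic functions.

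\section{Our approach}

\noindent{\bf Reduction to binomial moments.} For a finite or summable sequence $(x_k)$ of positive numbers, let $\sigma_m(x_1,x_2,\ldots):=\sum_{|J|=m}\prod_{k\in J}x_k$ be its $m$th elementary symmetric function. Note that $\sigma_m\le\sigma_1^m/m!$. Put
\[
b_n:=\me\Big[\binom Yn\Big]=\sigma_n(r_1,r_2,\ldots)\in(0,\infty).
\]

\begin{lemma}\label{lem:binom}
For every $n\in\mn$,
\[
\Big(1-2\sum_{k>n/2}r_k\Big)b_n\le\mmp\{Y=n\}\le\mmp\{Y\ge n\}\le b_n.
\]
In particular, $\mmp\{Y\ge n\}\sim\mmp\{Y=n\}\sim b_n$, with no further assumption on $(r_k)$.
\end{lemma}
\begin{proof}
Since $(n+1)\binom Y{n+1}=(Y-n)\binom Yn$, we have
\[
\binom Yn-(n+1)\binom Y{n+1}\le\one_{\{Y=n\}}\le\one_{\{Y\ge n\}}\le\binom Yn.
\]
After taking expectations, it remains to bound
\[
(n+1)b_{n+1}=\sum_{k\ge1}\ \sum_{J\ni k,\,|J|=n+1}\ \prod_{j\in J}r_j.
\]
The inner sum is at most $b_{n+1}$, and also at most $r_kb_n$. Using the first bound for $k\le n/2$ and the second for $k>n/2$ gives $(n+1)b_{n+1}\le\frac n2b_{n+1}+b_n\sum_{k>n/2}r_k$. Hence $(n+1)b_{n+1}\le2b_n\sum_{k>n/2}r_k$.
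\end{proof}

\noindent{\bf A local limit theorem with inexact centering.} In the next lemma the mean may miss $n$ by any amount that is small compared with the standard deviation. Because of this, estimates of the mean and the variance up to $O(1)$ will be enough in Section \ref{sec:main}.

\begin{lemma}\label{lem:llt}
For each $n$, let $X_n$ be the sum of a sequence of independent indicators, with finite mean and with variance $v_n$. If $v_n\to\infty$ and $\me[X_n]=n+o(v_n^{1/2})$, then $\mmp\{X_n=n\}\sim(2\pi v_n)^{-1/2}$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the characteristic function of a centered indicator with variance $v$. For $|z|\le\pi$,
\[
|\varphi(z)|^2=1-4v\sin^2(z/2)\le\exp(-4vz^2/\pi^2).
\]
The third absolute moment is at most $v$, so $\log\varphi(z)=-vz^2/2+O(v|z|^3)$ for $|z|\le1$, with an absolute constant. Multiplying over the indicators, we see that the characteristic function $\phi_n(u)$ of $(X_n-n)/v_n^{1/2}$ tends to $\eee^{-u^2/2}$, and that $|\phi_n(u)|\le\exp(-2u^2/\pi^2)$ for $|u|\le\pi v_n^{1/2}$. By Fourier inversion and dominated convergence,
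\[
2\pi v_n^{1/2}\,\mmp\{X_n=n\}=\int_{|u|\le\pi v_n^{1/2}}\phi_n(u)\dd u\to(2\pi)^{1/2}.\qedhere
\]
\end{proof}

\section{Proofs for Section \ref{sec:classif}}

\subsection{An auxiliary result}

\begin{lemma}\label{lem:ineq}
For all large $n$,
\[
\mu_n\le\psi''(s_n)\le2\mu_n,\qquad\mu_n\le\min(P_n,Q_n)\le3\mu_n,\qquad(1-\mu_n)\max(P_n,Q_n)\le2\mu_n.
\]
\end{lemma}
\begin{proof}
The sequence $(w_k)$ is nonincreasing. Splitting $\sum_kw_k(1-w_k)$ at $k=n$ therefore gives $w_n\mu_n+(1-w_n)\mu_n\le\psi''(s_n)\le2\mu_n$. The bounds $w_k\le r_k\eee^{s_n}$ and $1-w_k\le r_k^{-1}\eee^{-s_n}$ give $\mu_n\le\min(P_n,Q_n)$.

Next, sum the identity $(1-w_k)r_k\eee^{s_n}=(1-r_k)w_k$ over $k>n$, and its equivalent form $w_k(r_k^{-1}-1)\eee^{-s_n}=1-w_k$ over $k\le n$. Since $r_k\to0$, we have $\sum_{k\le n}(r_k^{-1}-1)\ge\frac12\sum_{k\le n}r_k^{-1}$ for large $n$. Thus
\[
(1-w_{n+1})P_n\le\mu_n\qquad\text{and}\qquad w_nQ_n\le2\mu_n.
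\]
The coefficients $1-w_{n+1}$ and $w_n$ add up to at least $1$, and each is at least $1-\mu_n$. This proves the two remaining inequalities.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:large}, \ref{thm:small} and \ref{thm:middle}}

The equivalence of the conditions in Theorems \ref{thm:large} and \ref{thm:small} follows at once from Lemma \ref{lem:ineq}, and $\mmp\{Y\ge n\}\sim\mmp\{Y=n\}$ holds by Lemma \ref{lem:binom}. Let $X_n:=\sum_{k\ge1}\eta_k$, where the $\eta_k$ are independent indicators with means $w_k$. Then $X_n$ has mean $n$, variance $\psi''(s_n)$ and generating function $\me[z^{X_n}]=\eee^{-\psi(s_n)}\me[(z\eee^{s_n})^Y]$. Consequently,
\[
\mmp\{Y=n\}=\eee^{-I_n}\,\mmp\{X_n=n\}.
\]
Theorem \ref{thm:large} now follows from Lemma \ref{lem:llt}, and Theorem \ref{thm:small} from Chebyshev's inequality $\mmp\{X_n\ne n\}\le\psi''(s_n)$.

For Theorem \ref{thm:middle}, write
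\begin{equation}\label{eq:holes}
X_n-n=\sum_{k\ge1}\eta_{n+k}-\sum_{k=0}^{n-1}(1-\eta_{n-k}).
\end{equation}
The means $w_{n+k}$ and $1-w_{n-k}$ of these indicators tend to $p_k/(1+p_k)$ and $q_k/(1+q_k)$, and they are bounded by $r_{n+k}\eee^{s_n}$ and $r_{n-k}^{-1}\eee^{-s_n}$. Dominated convergence yields the four finite limits, with one expression for $\lim\mu_n$ from each expression for $\mu_n$. They are positive because $q_0>0$, which also forces some $p_k>0$.

Dominated convergence further shows that the two sequences of means, the second extended by zeros, converge in $\ell^1$. Two indicators can be coupled so that they differ with probability equal to the distance between their means. Coupling \eqref{eq:holes} term by term with $\Theta:=\sum_{k\ge1}\theta_k^+-\sum_{k\ge0}\theta_k^-$, we obtain $\mmp\{X_n=n\}\to\mmp\{\Theta=0\}=c_0$. Finally, all $\theta_k^\pm$ vanish with some probability $d>0$. Hence $c_0\ge d>0$ and $1-c_0\ge\mmp\{\Theta=-1\}\ge q_0d>0$.\qed

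\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By Lemma \ref{lem:binom}, we only have to find the asymptotics of $b_n$. Besides Stirling's formula, we use the standard expansion of power sums \cite[\S2.10(i)]{NIST}: for $\beta>0$,
\begin{equation}\label{eq:power}
\sum_{k=1}^nk^\beta=\zeta(-\beta)+\frac1{\beta+1}\sum_{k=0}^{\lfloor\beta\rfloor+1}(-1)^k\binom{\beta+1}kB_k(0)\,n^{\beta+1-k}+o(1).
\end{equation}

\subsection{An auxiliary result for parts (a) and (b)}

We treat both parts together. Let $x_+:=\max(x,0)$ and write $r_k=c\eee^{-g(k)}$, with the following notation:
\[
\begin{array}{llll}
\text{in (a):}\quad&g(x):=\beta\log x,\quad&G(t):=\eee^{t/\beta},\quad&C:=\frac\beta2\log(2\pi);\\[4pt]
\text{in (b):}&g(x):=x^\beta,&G(t):=t_+^{1/\beta},&C:=\zeta(-\beta).
\end{array}
\]
For $x>0$, the inequalities $g(x)\le t$ and $x\le G(t)$ are equivalent. Also, by Stirling's formula or by \eqref{eq:power},
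\begin{equation}\label{eq:stirling}
\sum_{k=1}^Ng(k)=\int_0^Ng(x)\dd x+\frac{g(N)}2+C+o(1),\quad N\to\infty.
\end{equation}

Let $\xi$ have the logistic distribution, $\mmp\{\xi\le x\}=\eee^x/(1+\eee^x)$. Its density $\lambda$ is even and satisfies $|\lambda'|\le\lambda$. Its even moments and exponential moments are
\begin{gather*}
\me[\xi^{2i}]=4i\int_0^\infty\frac{x^{2i-1}}{1+\eee^x}\dd x=\nu_{2i},\quad i\in\mn,\\
\me[\eee^{a\xi}]=\int_0^1u^a(1-u)^{-a}\dd u=\frac{\pi a}{\sin(\pi a)},\quad 0<a<1.
\end{gather*}
Integrating the distribution function and using symmetry, we get the key identity
\begin{equation}\label{eq:logistic}
\log(1+\eee^x)=\me[(x+\xi)_+],\quad x\in\mr.
\end{equation}
Put
\[
H(t):=\int_0^\infty(t-g(x))_+\dd x=\int_{-\infty}^tG(u)\dd u,\qquad M(t):=\me[H(t+\xi)].
\]
Then $M'(t)=\me[G(t+\xi)]$, and $M''(t)=\me[G'(t+\xi)]\to\infty$ as $t\to\infty$.

\begin{lemma}\label{lem:smooth}
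If $t_n\to\infty$ and $M'(t_n)=n+o(M''(t_n)^{1/2})$, then
\[
b_n\sim\frac{c^n}{(2\pi M''(t_n))^{1/2}}\exp\big(M(t_n)-nt_n-t_n/2-C\big).
\]
\end{lemma}
\begin{proof}
{\bf Step 1.} The piecewise linear sum. Let
\[
R(t):=\sum_{k\ge1}(t-g(k))_+=\int_{-\infty}^t\lfloor G(u)\rfloor\dd u
\]
and $N:=\lfloor G(t)\rfloor$. As $t\to\infty$, \eqref{eq:stirling} gives
\[
R(t)=\int_0^N(t-g(x))\dd x-\frac{g(N)}2-C+o(1)=H(t)-\frac t2-C+o(1),
\]
because $0\le t-g(x)\le g(N+1)-g(N)\to0$ for $N\le x\le G(t)$. Thus $\rho(t):=R(t)-H(t)+t/2+C$ tends to $0$ as $t\to\infty$. It is Lipschitz on $\mr$, with $|\rho'|=|\lfloor G\rfloor-G+1/2|\le1/2$ almost everywhere.

\smallskip\noindent{\bf Step 2.} Averaging. By \eqref{eq:logistic} and $\me[\xi]=0$,
\[
L(t):=\sum_{k\ge1}\log(1+\eee^{t-g(k)})=\me[R(t+\xi)]=M(t)-\frac t2-C+\me[\rho(t+\xi)].
\]
Since $|\rho(t+\xi)|\le|\rho(t)|+|\xi|/2$, the last term tends to $0$ by dominated convergence. Its first two derivatives are $\int_\mr\rho'(u)\lambda(u-t)\dd u$ and $-\int_\mr\rho'(u)\lambda'(u-t)\dd u$, both at most $1/2$ in absolute value. Therefore, as $t\to\infty$,
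\begin{equation}\label{eq:L}
L(t)=M(t)-\frac t2-C+o(1),\quad L'(t)=M'(t)+O(1),\quad L''(t)=M''(t)+O(1).
\end{equation}

\noindent{\bf Step 3.} Conclusion. Let $X_n$ be the sum of independent indicators with means $\eee^{t_n-g(k)}/(1+\eee^{t_n-g(k)})$, $k\in\mn$. It has mean $L'(t_n)$ and variance $L''(t_n)$. Summing over the possible sets of $n$ successes gives
\[
\mmp\{X_n=n\}=c^{-n}b_n\exp(nt_n-L(t_n)).
\]
The claim follows from \eqref{eq:L} and Lemma \ref{lem:llt}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Here $M(t)=\beta\kappa\eee^{t/\beta}$, where $\kappa:=\me[\eee^{\xi/\beta}]=\pi/(\beta\sin(\pi/\beta))$. At $t_n:=\beta\log(n/\kappa)$ the values of $M$, $M'$ and $M''$ are $\beta n$, $n$ and $n/\beta$. Lemma \ref{lem:smooth} gives
\[
b_n\sim c^n\Big(\frac\beta{2\pi n}\Big)^{1/2}(2\pi)^{-\beta/2}\,\eee^{\beta n}\Big(\frac\kappa n\Big)^{\beta(n+1/2)},
\]
which is the expression in (a).\qed

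\subsection{Proof of Theorem \ref{thm:main}(b)}

{\bf Step 1.} Expansion of $M$. Here $M(t)=\me[(t+\xi)_+^{\gamma+1}]/(\gamma+1)$, and $2\ell+2>\gamma+1$ by the definition of $\ell$. For fixed $a\in(0,\gamma+1]$,
\[
(1+y)_+^a=\sum_{j=0}^{2\ell+1}\binom ajy^j+O(y^{2\ell+2})\quad\text{uniformly in }y\in\mr.
\]
Indeed, this is Taylor's formula for $|y|\le1/2$, while for $|y|>1/2$ every term is $O(y^{2\ell+2})$. Substituting $y=\xi/t$ and taking expectations, we obtain
\begin{equation}\label{eq:somm}
\me[(t+\xi)_+^a]=\sum_{i=0}^\ell\binom a{2i}\nu_{2i}\,t^{a-2i}+o(1),\quad t\to\infty.
\end{equation}
The choices $a=\gamma+1$, $\gamma$, $\gamma-1$ give the expansions of $M$, $M'$, $M''$.

\smallskip\noindent{\bf Step 2.} Choice of $t_n$. Put $\alpha:=\alpha_\beta(n)$, $x:=n^{-2\beta}$ and $t_n:=n^\beta(1+\alpha)$. Since $\alpha=O(x)$, we have $t_n=n^\beta+o(1)$ and $M''(t_n)\sim\gamma n^{1-\beta}$. Since $\alpha=\varepsilon(x)+O(x^\ell)$, relations \eqref{eq:somm} and \eqref{eq:implicit} show that
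\[
M'(t_n)=n\sum_{i=0}^\ell\binom\gamma{2i}\nu_{2i}\,x^i(1+\alpha)^{\gamma-2i}+o(1)=n+O(n^{1-2\ell\beta})+o(1).
\]
The error is $o(n^{(1-\beta)/2})$ because $4\ell\beta\ge(2\ell+2)\beta>1+\beta$. By Lemma \ref{lem:smooth},
\[
b_n\sim\Big(\frac\beta{2\pi n^{1-\beta}}\Big)^{1/2}\exp\Big(M(t_n)-nt_n+n\log c-\frac{n^\beta}2-\zeta(-\beta)\Big).
\]

\noindent{\bf Step 3.} Conclusion. For even $j\ge0$ we have $\binom{\gamma+1}{j+2}\nu_{j+2}/(\gamma+1)=2\gamma\binom{\gamma-1}jf_j$, and $j+2\le2\ell$ is equivalent to $j\le\gamma-1$. Hence, by \eqref{eq:somm},
\begin{multline*}
M(t_n)-nt_n=n^{1+\beta}\Big(\frac{(1+\alpha)^{\gamma+1}}{\gamma+1}-1-\alpha\Big)\\
+2\gamma\sum_{\substack{0\le j\le\gamma-1\\ j\ \mathrm{even}}}\binom{\gamma-1}jf_jn^{1-\beta(1+j)}(1+\alpha)^{\gamma-1-j}+o(1).
\end{multline*}
Expand $(1+\alpha)^{\gamma+1}$ up to the power $\alpha^\ell$, noting that the linear term cancels, and expand $(1+\alpha)^{\gamma-1-j}$ up to the power $\alpha^{\ell-j/2-1}$. Each remainder contributes $O(n^{1+\beta-(2\ell+2)\beta})=o(1)$, and the retained terms are those in (b).\qed

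\subsection{Proof of Theorem \ref{thm:main}(c)}

Every $n$-element subset of $\mn$ arises in exactly one way from $\{1,\ldots,n\}$ by deleting some number $m$ of its elements and adding $m$ elements larger than $n$. Thus, for any $(r_k)$,
\begin{equation}\label{eq:swap}
\frac{b_n}{r_1\cdots r_n}=\sum_{m\ge0}\sigma_m(r_1^{-1},\ldots,r_n^{-1})\,\sigma_m(r_{n+1},r_{n+2},\ldots).
\end{equation}
Now let $r_k=c\eee^{-k}$, so that $r_1\cdots r_n=\exp(-n^2/2+(\log c-1/2)n)$. In \eqref{eq:swap}, multiply the arguments of the first factor by $c\eee^{-n-1/2}$ and divide those of the second by the same number. By homogeneity and monotone convergence,
\[
\frac{b_n}{r_1\cdots r_n}=\sum_{m\ge0}\sigma_m(p_1,\ldots,p_n)\,\sigma_m(p_1,p_2,\ldots)\to\sum_{m\ge0}\sigma_m(p_1,p_2,\ldots)^2=:K.
\]
It remains to write $K$ in the stated form. Since $q_k=p_{k+1}$, each of the independent sums $\sum_{k\ge1}\theta_k^+$ and $\sum_{k\ge0}\theta_k^-$ equals $m$ with probability $\sigma_m(p_1,p_2,\ldots)/\prod_{k\ge1}(1+p_k)$. So $K=c_0\prod_{k\ge1}(1+p_k)^2$. Termwise integration in the definition of $h_2$ gives
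\[
c_1+h_2(1/2)=\sum_{k\ge0}\log(1+\eee^{-k+1/2})+\sum_{k\ge1}\log(1+\eee^{-k-1/2})-\frac38=\frac18+2\sum_{k\ge1}\log(1+p_k).
\]
Hence $K=c_0\exp(-1/8+c_1+h_2(1/2))$.\qed

\begin{rem}
Euler's identity $\sigma_n(q,q^2,\ldots)=q^{n(n+1)/2}\prod_{k=1}^n(1-q^k)^{-1}$, $0<q<1$, shows that this constant is simply $K=\prod_{k\ge1}(1-\eee^{-k})^{-1}$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:main}(d)}

{\bf Step 1.} The relation $b_n\sim r_1\cdots r_n$. By \eqref{eq:swap} and $\sigma_m\le\sigma_1^m/m!$,
\[
1\le\frac{b_n}{r_1\cdots r_n}\le\exp\Big(\sum_{j\le n<k}\frac{r_k}{r_j}\Big).
\]
For $j\le n<k$ we have $k^\beta-j^\beta\ge(k-j)k^{\beta-1}\ge(k-j)n^{\beta-1}$, and at most $d$ such pairs have $k-j=d$. The last sum is therefore at most $\sum_{d\ge1}d\exp(-dn^{\beta-1})$, which tends to $0$.

\smallskip\noindent{\bf Step 2.} Comparison with $D_n$. Step 1 and \eqref{eq:power} already give an explicit formula. This step only converts it to the form used in \cite{IK}. Put $m:=\lfloor\beta\rfloor+1$ and
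\[
F_n(\delta):=\frac1{\beta+1}\sum_{k=0}^m(-1)^k\binom{\beta+1}kB_k(\delta)(n+\delta)^{\beta+1-k},\quad\delta\in[0,1].
\]
Since $B_k'=kB_{k-1}$, the derivative telescopes to $F_n'(\delta)=(-1)^m\binom\beta mB_m(\delta)(n+\delta)^{\beta-m}$, which tends to $0$ uniformly. So \eqref{eq:power} gives $\sum_{k=1}^nk^\beta=\zeta(-\beta)+F_n(\delta)+o(1)$ uniformly in $\delta\in[0,1]$.

Choose $\delta$ so that $(n+\delta)^\beta=n^\beta+n^{(\beta-1)/2}+\log c$. The binomial series gives $\delta=\delta_n+o(n^{-\beta})$. In particular, $\delta\in[0,1]$ for large $n$, and replacing each $B_k(\delta)$ by $B_k(\delta_n)$ changes $F_n(\delta)$ by $o(1)$. With $a_k:=1-(k-1)/\beta$, the same series gives
\[
(n+\delta)^{\beta+1-k}=n^{\beta+1-k}+a_k\big(n^{(\beta+1)/2-k}+n^{1-k}\log c\big)+\binom{a_k}2n^{-k}+o(n^{-k}).
\]
Insert this into $n\log c-F_n(\delta)$. The summand with $k=0$, together with $n\log c$, produces the first four terms of $D_n$ up to $o(1)$. For $k\ge1$, the only term that is absent from $D_n$ and need not vanish in the limit is $\log c$, for $k=1$. It contributes $B_1(\delta_n)\log c\to-\frac12\log c$. Therefore
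\[
\log(r_1\cdots r_n)=n\log c-\sum_{k=1}^nk^\beta=D_n-\frac12\log c-\zeta(-\beta)+o(1),
\]
as claimed.\qed

\end{document}
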